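\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\CH}{\operatorname{CH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
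\numberwithin{equation}{section}

\begin{document}

\title{Toric Degenerations of Abelian and Other Irregular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the section ring of every ample line bundle on a complex abelian surface has a finite Khovanskii basis for a valuation of full rank. Hence every polarized abelian surface degenerates isotrivially to an irreducible toric surface. For a symmetric polarization, the centers of such valuations are exactly the torsion points. More generally, for a smooth polarized surface $(X,L)$ with $K_X\equiv 0$ or $K_X\cdot L<0$, we show that such a valuation exists if and only if $c_1(L)^2$ is proportional to the class of a point in the rational Chow group. This always holds on bielliptic surfaces, and it is a nontrivial explicit condition on ruled surfaces of irregularity at least two.
\end{abstract}

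\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ with an ample line bundle $L$. A valuation $\nu$ of $\CC(X)$ with value group $\ZZ^n$ attaches to the section ring of $L$ a semigroup $\Gamma_\nu(L)\subseteq \NN\times\ZZ^n$. The valuation is called \emph{Khovanskii-finite} if this semigroup is finitely generated. In that case $X$ degenerates isotrivially to the irreducible, possibly non-normal, toric variety $\Proj\CC[\Gamma_\nu(L)]$, by work of Anderson \cite{And13}; see also \cite{KM19}. Finite generation is also the hypothesis under which Harada and Kaveh \cite{HK15} construct a completely integrable system on $X$.

The hypothesis is hard to arrange. Anderson, K\"uronya and Lozovanu \cite{AKL14} showed that the Newton--Okounkov body of $L$ can always be made a rational simplex, but this does not force the semigroup to be finitely generated. Kaveh and Murata \cite{KMu17} degenerated an arbitrary projective variety to a variety with a torus action of complexity one. The last step, from complexity one to a toric variety, can fail. On a smooth curve, the order of vanishing at $p$ is Khovanskii-finite exactly when $L\sim_\QQ(\deg L)\,p$. Such a point exists in genus at most one, and it does not exist for a very general $L$ in higher genus \cite{LM09}\cite{And13}\cite{IW20}. In higher dimension, the standard positive examples have large symmetry groups or special equations. They include flag and spherical varieties (see \cite{HK15}) and certain Fano varieties of large index \cite{Jow17}.

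\begin{question}[cf. \cite{And13}\cite{KM19}\cite{IW20}]\label{question}
Let $(X,L)$ be a smooth polarized variety.
\begin{itemize}
\item[(1)] When does $(X,L)$ admit a Khovanskii-finite valuation?
\item[(2)] Which points of $X$ are centers of such valuations?
\end{itemize}
\end{question}

Abelian surfaces are a natural test case. They contain no rational curves and have no torus action, and the general one has Picard number one. Our first result answers both parts of Question~\ref{question} for all polarized abelian surfaces. Recall that an ample line bundle on an abelian variety becomes symmetric for a suitable choice of origin.

\begin{theorem}\label{mainthm:abelian}
Let $X$ be an abelian surface and $L$ an ample line bundle on $X$. Choose the origin so that $[-1]^*L\cong L$.
\begin{itemize}
\item[(a)] For every $k\gg0$ there is a smooth curve $C\in|2kL|$ through the origin such that the valuation of the flag $X\supseteq C\supseteq\{0\}$ is Khovanskii-finite. In particular, $X$ degenerates isotrivially to an irreducible toric surface with normalization $\PP(1,1,4k^2(L^2))$.
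\item[(b)] A point of $X$ is the center of a Khovanskii-finite valuation if and only if it is a torsion point.
\end{itemize}
\end{theorem}

The second result answers Question~\ref{question}(1) for a larger class of surfaces. Write $\alb\colon \CH_0(X)_{\deg 0}\to\Alb(X)$ for the Albanese homomorphism. We call $p\in X$ an \emph{$L$-balanced} point if $\alb\big(c_1(L)^n-(L^n)[p]\big)$ is torsion.

\begin{theorem}\label{mainthm:surfaces}
Let $X$ be a smooth projective surface and $L$ an ample line bundle on $X$. Suppose that $K_X\equiv0$ or $K_X\cdot L<0$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $(X,L)$ admits a Khovanskii-finite valuation.
\item[(b)] $c_1(L)^2=(L^2)[p]$ in $\CH_0(X)_\QQ$ for some $p\in X$.
\item[(c)] $X$ has an $L$-balanced point.
\end{itemize}
These conditions hold if $K_X\equiv 0$ or $q(X)\leq1$. If $K_X\cdot L<0$, then the centers of the Khovanskii-finite valuations are exactly the $L$-balanced points.
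\end{theorem}

In the remaining case of Theorem~\ref{mainthm:surfaces}, the surface has a ruling $\pi\colon X\to B$ over a curve of genus at least two. The condition then reads $\pi_*c_1(L)^2\sim_\QQ (L^2)\,b$ for some $b\in B$. It holds for a dense set of line bundles in the numerical class of $L$ and fails for a very general one (Example~\ref{ex:ruled}). By cutting with hyperplanes we also obtain a statement in higher dimension.

\begin{corollary}\label{cor:higher}
Let $X\subseteq\PP^N$ be a smooth variety of dimension $n\geq2$, degree $d$ and sectional genus $g$, and let $L=\OO_X(1)$. If $d>2g-2$, then the centers of the Khovanskii-finite valuations of $(X,L)$ are exactly the $L$-balanced points.
\end{corollary}

\begin{remark}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold on every smooth polarized variety (Theorem~\ref{thm:center}). The implication (c)$\Rightarrow$(a) can fail when $K_X\cdot L>0$, already on the blow-up of an abelian surface at one point (Example~\ref{ex:blowup}). We do not decide whether (b) implies (a) in general, and we leave Question~\ref{question} open for abelian varieties of dimension at least three.
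\end{remark}

\subsection*{Sketch of the proof}
To restrict the possible centers, we filter the line bundle $mL$ by the subsheaves generated by sections of large value. Each graded piece is the structure sheaf of a subscheme. Finite generation implies that only finitely many subschemes occur, and that almost every graded piece is the structure sheaf of the center. Taking Chern characters gives condition (b).

For existence, it suffices to find a smooth curve $C$ proportional to $L$ and a point $p\in C$ with $L|_C\sim_\QQ(L\cdot C)\,p$. This asks for a torsion value of a section of an abelian scheme over a family of curves. By results of Andr\'e--Corvaja--Zannier \cite{ACZ20} and Gao \cite{Gao20}, such values exist once the family has as many moduli as the relative dimension of the abelian scheme. When $K_X\cdot L<0$ there are more moduli than needed. On abelian and bielliptic surfaces the count falls short by exactly one, in every degree. We remove this deficit by using curves that are invariant under a finite group fixing $p$. The torsion condition can then be solved on the quotient, which is a Kummer surface in the first case and a ruled surface in the second.

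Two ideas here are borrowed. Voisin \cite{Voi18} studied the torsion locus of a fiberwise topologically trivial line bundle on a Lagrangian fibration, and our problem on the Kummer surface is of this kind. The use of symmetric divisors to beat a parameter count on an abelian surface appears in the computation of Seshadri constants \cite{Bau99}.

\section{Preliminaries}

All varieties are defined over $\CC$. Line bundles are written additively, and $q(X)=h^1(X,\OO_X)$. This section collects the facts we need on valuations, on balanced points, and on sections of abelian schemes.

\subsection{Khovanskii-finite valuations}
Let $X$ be a smooth projective variety of dimension $n$ and $L$ an ample line bundle. A \emph{full rank valuation} is a surjective valuation $\nu\colon\CC(X)^*\to\ZZ^n$ which is trivial on $\CC^*$, where $\ZZ^n$ carries any total group order. By Abhyankar's inequality its residue field is $\CC$. Thus its center on $X$ is a closed point $p$. Moreover, if $\nu(f)=\nu(g)$, then $\nu(f-cg)>\nu(f)$ for some $c\in\CC$.

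Let $e$ generate $L$ at $p$. For $0\neq s\in H^0(X,mL)$ put $\nu(s)=\nu(s/e^m)$, which does not depend on $e$.

\begin{definition}
The \emph{value semigroup} of $\nu$ is
\[
\Gamma_\nu(L)=\{(m,\nu(s)) : m\in\NN,\ 0\neq s\in H^0(X,mL)\}.
\]
We say that $\nu$ is \emph{Khovanskii-finite} for $(X,L)$ if $\Gamma_\nu(L)$ is finitely generated.
\end{definition}

The semigroup has exactly $h^0(X,mL)$ elements of degree $m$.

A flag $X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{p\}$ of smooth irreducible subvarieties, with $\operatorname{codim}Y_i=i$, defines a full rank valuation \cite{LM09}. One takes the order of vanishing along $Y_1$, divides by that power of a local equation of $Y_1$ at $p$, restricts to $Y_1$, and repeats. For such a valuation, $\Gamma_\nu(L)$ generates the group $\ZZ^{n+1}$ \cite[Lemma 2.2]{LM09}. The next criterion is well known (cf. \cite{And13}\cite{Jow17}). We include the proof because we need it for $\QQ$-linear equivalence.

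\begin{lemma}\label{lemma:flag}
Suppose that for $1\le i\le n$ there is $c_i\in\QQ_{>0}$ such that $Y_i\sim_\QQ c_iL|_{Y_{i-1}}$ on $Y_{i-1}$. Then the flag valuation $\nu$ is Khovanskii-finite, and $\Gamma_\nu(L)$ spans the cone
\[
\Sigma=\Big\{(m,u)\in\RR\times\RR^n_{\geq0} : \sum_i c_iu_i\leq m\Big\}.
\]
\end{lemma}

\begin{proof}
Let $s\in H^0(X,mL)$ have value $u$. After $n-1$ steps, the construction of $\nu(s)$ gives a nonzero section of a line bundle on the curve $Y_{n-1}$. This line bundle is numerically equivalent to $(m-\sum_{i<n}c_iu_i)L|_{Y_{n-1}}$, and $\deg L|_{Y_{n-1}}=1/c_n$. The section vanishes to order $u_n$ at $p$, so $(m,u)\in\Sigma$.

We check that $\Gamma_\nu(L)$ has a nonzero element on each extremal ray of $\Sigma$. A section that does not vanish at $p$ has value $0$. Now fix $i$ and take $m$ large and divisible. Then $mL|_{Y_{i-1}}$ has a section with divisor $(m/c_i)Y_i$. By Serre vanishing this section lifts to $X$. The value of the lift is $m/c_i$ times the $i$-th basis vector.

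Let $\Gamma'$ be the semigroup generated by these $n+1$ elements. Then $\CC[\Sigma\cap\ZZ^{n+1}]$ is a finite module over the Noetherian ring $\CC[\Gamma']$. Hence so is its submodule $\CC[\Gamma_\nu(L)]$.
\end{proof}

On a surface, the hypothesis for a flag $X\supseteq C\supseteq\{p\}$ is
\begin{equation}\label{eq:good}
C\sim_\QQ cL\ \text{ for some }c>0,\qquad L|_C\sim_\QQ (L\cdot C)\,p.
\end{equation}

\subsection{Balanced points}
Put $\alpha_L(p)=\alb\big(c_1(L)^n-(L^n)[p]\big)$, so that $p$ is $L$-balanced when $\alpha_L(p)$ is torsion. For two points $p,p'$ we have
\begin{equation}\label{eq:alpha}
\alpha_L(p')=\alpha_L(p)-(L^n)\alb([p']-[p]).
\end{equation}

\begin{lemma}\label{lemma:balanced}
Let $(X,L)$ be a smooth polarized variety.
\begin{itemize}
\item[(a)] Every subvariety of $X$ which maps onto $\Alb(X)$ contains an $L$-balanced point.
\item[(b)] If $X$ is an abelian variety and $L$ is symmetric, then the $L$-balanced points are the torsion points.
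\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{eq:alpha}), because $\Alb(X)$ is divisible. In (b), the involution $[-1]$ fixes the class $c_1(L)^n-(L^n)[0]$ and acts by $-1$ on $\Alb(X)=X$. Hence $2\alpha_L(0)=0$. By (\ref{eq:alpha}), $\alpha_L(p)=\alpha_L(0)-(L^n)p$, which is torsion exactly when $p$ is.
\end{proof}

\subsection{Torsion values of sections}
Let $\mathcal A\to S$ be a polarized abelian scheme of relative dimension $h\geq1$ over a smooth irreducible quasi-projective variety. After a finite \'etale base change it carries a level structure. It then has a classifying map $\iota\colon\mathcal A\to\mathfrak A_h$ to the universal abelian variety of the given polarization type and level.

\begin{theorem}[\cite{Gao20}; see also \cite{ACZ20}]\label{thm:betti}
Suppose that the geometric generic fiber of $\mathcal A\to S$ is simple. Let $\xi$ be a section with $\dim\iota(\xi(S))\geq h$. Then the set of $s\in S$ for which $\xi(s)$ is torsion is dense in the Euclidean topology.
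\end{theorem}

We indicate how this form follows from the cited one. We may assume that $\xi$ is not a torsion section. By simplicity, its multiples are Zariski dense in $\mathcal A$, and $\mathcal A$ has no nonzero proper abelian subscheme. In this situation \cite[Theorem 1.1]{Gao20} says that the Betti map of $\xi$ has generic rank $2\min\{h,\dim\iota(\xi(S))\}=2h$. The Betti map is the local real analytic map to $\RR^{2h}/\ZZ^{2h}$ which expresses $\xi$ in a basis of periods. It is therefore a submersion on a dense open set, and the torsion values of $\xi$ are the preimages of the rational points.

\section{Centers of Khovanskii-Finite Valuations}

In this section we prove the necessary condition, which holds in every dimension. For curves it reduces to the condition recalled in the introduction.

\begin{theorem}\label{thm:center}
Let $(X,L)$ be a smooth polarized variety of dimension $n$. If $\nu$ is a Khovanskii-finite valuation with center $p$, then
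\[
c_1(L)^n=(L^n)[p]\quad\text{in }\CH_0(X)_\QQ.
\]
In particular, $p$ is $L$-balanced.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_\nu(L)$, and let $\Gamma_m$ be its subset of elements of degree $m$. For each $\gamma=(m,u)\in\Gamma$, choose $s_\gamma\in H^0(X,mL)$ with $\nu(s_\gamma)=u$.

\medskip
\noindent\textit{Step 1.} We filter $\OO_X(mL)$ by subsheaves whose quotients are structure sheaves.

For $\gamma=(m,u)\in\Gamma$, let $\mathcal F_\gamma\subseteq\OO_X(mL)$ be the subsheaf generated by the global sections of value at least $u$. Let $\mathcal F^+_\gamma$ be the subsheaf generated by those of value greater than $u$. Any section of value $u$ differs from a scalar multiple of $s_\gamma$ by a section of larger value. So $\mathcal F_\gamma/\mathcal F_\gamma^+$ is generated by the image of $s_\gamma$, and
\[
\mathcal F_\gamma/\mathcal F_\gamma^+\cong\OO_X/I_\gamma,\qquad I_\gamma=\{f\in\OO_X : fs_\gamma\in\mathcal F_\gamma^+\}.
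\]
If $mL$ is globally generated, the sheaves $\mathcal F_\gamma$ with $\gamma\in\Gamma_m$ form a finite filtration of $\OO_X(mL)$. Hence
\begin{equation}\label{eq:K0}
[\OO_X(mL)]=\sum_{\gamma\in\Gamma_m}[\OO_X/I_\gamma]\quad\text{in }K_0(X).
\end{equation}

\medskip
\noindent\textit{Step 2.} We show that only finitely many distinct ideals $I_\gamma$ occur.

For $\gamma,\delta\in\Gamma$, multiplication by $s_\delta$ maps $\mathcal F_\gamma^+$ into $\mathcal F^+_{\gamma+\delta}$, and $s_\gamma s_\delta$ generates $\mathcal F_{\gamma+\delta}/\mathcal F^+_{\gamma+\delta}$. Therefore
\begin{equation}\label{eq:monotone}
I_\gamma\subseteq I_{\gamma+\delta}.
\end{equation}
Let $V=\Spec A\subseteq X$ be an affine open subset. By (\ref{eq:monotone}), $\bigoplus_\gamma I_\gamma(V)t^\gamma$ is a $\Gamma$-graded ideal of $A[\Gamma]$. This ring is Noetherian because $\Gamma$ is finitely generated. So the ideal has finitely many homogeneous generators $f_jt^{\gamma_j}$. Then $I_\gamma(V)$ is generated by those $f_j$ for which $\gamma\in\gamma_j+\Gamma$, which leaves finitely many possibilities. The claim follows by taking a finite affine cover of $X$.

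\medskip
\noindent\textit{Step 3.} Let $m_0L$ be very ample and put $\gamma_0=(m_0,0)$. We show that $I_\gamma=\mm_p$ for all $\gamma\in\gamma_0+\Gamma$.

Since $\nu\geq0$ on $\OO_{X,p}$, every element of the stalk of $\mathcal F^+_\gamma$ at $p$ has value greater than $\nu(s_\gamma)$. Thus $s_\gamma$ is not in this stalk, and $I_\gamma\subseteq\mm_p$ for every $\gamma\in\Gamma$. The sections of $m_0L$ of positive value are those vanishing at $p$, and they generate $\mm_p\otimes\OO_X(m_0L)$. Hence $I_{\gamma_0}=\mm_p$, and the claim follows from (\ref{eq:monotone}).

\medskip
\noindent\textit{Step 4.} We compare leading terms in $m$.

Let $z_1,\dots,z_r\in\CH_0(X)_\QQ$ be the top Chern characters of the finitely many sheaves $\OO_X/I_\gamma$. The set $\Gamma_m\cap(\gamma_0+\Gamma)$ has $h^0((m-m_0)L)$ elements. So the top Chern character of (\ref{eq:K0}) gives, for $m\gg0$,
\[
\frac{m^n}{n!}\,c_1(L)^n=h^0((m-m_0)L)\,[p]+\sum_{j=1}^r a_j(m)z_j,
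\]
where
\[
0\leq a_j(m)\leq h^0(mL)-h^0((m-m_0)L)=O(m^{n-1}).
\]
This is an identity in the finite-dimensional $\QQ$-vector space spanned by $c_1(L)^n$, $[p]$ and the $z_j$. Dividing by $m^n/n!$ and letting $m\to\infty$ proves the theorem.
\end{proof}

\section{Torsion Line Bundles on Curves in a Surface}

We now construct flags satisfying (\ref{eq:good}). We first prove a general existence statement and then apply it to each class of surfaces.

\subsection{A numerical criterion}
The following notation is fixed in this subsection.

\medskip
\noindent\textbf{Set-up.} Let $Y$ be a smooth projective surface and $\mathcal D$ a very ample line bundle on $Y$. Let $U\subseteq|\mathcal D|$ be the open set of smooth curves, and let $g$ be their genus. Put $h=g-q(Y)$, and assume $g\geq2$ and $h\geq1$. Let $e(\mathcal D)$ be the largest dimension of a subvariety of $U$ whose members are pairwise isomorphic curves.
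\medskip

If $\mathcal D$ has no higher cohomology, then Riemann--Roch and adjunction give
\begin{equation}\label{eq:RR}
\dim U=g-2+\chi(\OO_Y)-K_Y\cdot\mathcal D.
\end{equation}

\begin{lemma}\label{lemma:variation}
We have $e(\mathcal D)\leq h^0(Y,T_Y)+h^1(Y,T_Y(-\mathcal D))$. In particular, if $H$ is ample, then $e(kH)\leq h^0(Y,T_Y)$ for $k\gg0$.
\end{lemma}

\begin{proof}
Let $W\subseteq U$ parametrize pairwise isomorphic curves, and let $D\in W$ be general. The tangent space of $W$ at $D$ lies in the kernel of the Kodaira--Spencer map $H^0(D,N_{D/Y})\to H^1(D,T_D)$. This kernel is a quotient of $H^0(D,T_Y|_D)$. The first claim now follows from the sequence $0\to T_Y(-D)\to T_Y\to T_Y|_D\to0$. The second follows from Serre duality and Serre vanishing.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $M$ be a line bundle on $Y$.
\begin{itemize}
\item[(a)] Suppose that $M\cdot\mathcal D=0$, that $\alb(c_1(M)c_1(\mathcal D))$ is torsion, and that $\dim U-e(\mathcal D)\geq h$. Then the curves $D\in U$ for which $M|_D$ is torsion are dense in $U$.
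\item[(b)] Suppose that $q(Y)=0$, that $M\cdot\mathcal D>0$, and that $\dim U-e(\mathcal D)\geq g-1$. Then there are $D\in U$ and $p\in D$ with $M|_D\sim_\QQ(M\cdot\mathcal D)\,p$.
\end{itemize}
\end{proposition}

\begin{proof}
For $D\in U$, the map $J(D)\to\Alb(Y)$ is surjective by the Lefschetz hyperplane theorem. The identity components $P_D$ of the kernels form a polarized abelian scheme $\mathcal P\to U$ of relative dimension $h$.

\medskip
\noindent\textit{Step 1.} The geometric generic fiber of $\mathcal P$ is simple.

The space $H_1(P_D,\QQ)$ is the vanishing homology of the hyperplane section $D$. The monodromy group of $U$ is Zariski dense in the symplectic group of this space \cite[\S4.4]{Del80}. The symplectic group is connected, so every finite index subgroup of the monodromy group acts irreducibly. A nonzero proper abelian subvariety of the geometric generic fiber would give an invariant subspace for such a subgroup.

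\medskip
\noindent\textit{Step 2.} The image of $U$ in the moduli space of polarized abelian varieties has dimension at least $\dim U-e(\mathcal D)$.

Let $W$ be an irreducible component of a fiber of the moduli map, so that $P_D\cong P$ for all $D\in W$. Then every $J(D)$ with $D\in W$ is isogenous to $P\times\Alb(Y)$. Up to isomorphism, only countably many principally polarized abelian varieties are isogenous to a given abelian variety. By the Torelli theorem, the image of $W$ in $M_g$ is countable, so it is a point. Hence $\dim W\leq e(\mathcal D)$.

\medskip
\noindent\textit{Step 3.} We apply Theorem~\ref{thm:betti}.

In case (a), the image of $M|_D\in J(D)$ in $\Alb(Y)$ is $\alb(c_1(M)c_1(\mathcal D))$, which is torsion. The kernel of $J(D)\to\Alb(Y)$ has a finite number of components, independent of $D$. So for some $\ell>0$ the assignment $\xi(D)=\ell M|_D$ is a section of $\mathcal P$. By Step 2 we have $\dim\iota(\xi(U))\geq h$, and Theorem~\ref{thm:betti} gives the claim.

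In case (b), we have $P_D=J(D)$ and $h=g$. Pull $\mathcal P$ back to the universal curve $S=\{(D,p): p\in D\in U\}$, and put $\xi(D,p)=M|_D-(M\cdot\mathcal D)\,p$. For fixed $D$, the map $p\mapsto\xi(D,p)$ is not constant. Together with Step 2, this gives $\dim\iota(\xi(S))\geq\dim U-e(\mathcal D)+1\geq g$. So Theorem~\ref{thm:betti} applies again.
\end{proof}

\subsection{Surfaces of negative canonical degree}

\begin{proposition}\label{prop:negative}
Let $Y$ be a smooth projective surface and $H$ an ample line bundle with $K_Y\cdot H<0$. Let $y\in Y$ be $H$-balanced. For $k\gg0$, the curves $D$ with
\[
H|_D\sim_\QQ(H\cdot D)\,y
\]
are dense among the smooth members of $|kH|$ through $y$.
\end{proposition}

\begin{proof}
Let $\sigma\colon\widetilde Y\to Y$ be the blow-up of $y$, with exceptional curve $E$. For $k\gg0$ the line bundle $\mathcal D=k\sigma^*H-E$ is very ample. Since $\mathcal D\cdot E=1$, the map $\sigma$ identifies the smooth members of $|\mathcal D|$ with the smooth members of $|kH|$ through $y$. In particular $e(\mathcal D)\leq e(kH)$. Applying (\ref{eq:RR}) and Lemma~\ref{lemma:variation} to $kH$ on $Y$, we get
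\[
\dim|\mathcal D|-e(\mathcal D)\geq g-3+\chi(\OO_Y)-k(K_Y\cdot H)-h^0(Y,T_Y).
\]
Since $K_Y\cdot H<0$, the right side is at least $g$ for $k\gg0$.

Put $M=\sigma^*H-k(H^2)E$. Then $M\cdot\mathcal D=0$, and
\[
\sigma_*\big(c_1(M)c_1(\mathcal D)\big)=k\big(c_1(H)^2-(H^2)[y]\big).
\]
This cycle has torsion image in $\Alb(\widetilde Y)=\Alb(Y)$, because $y$ is $H$-balanced. Finally, $M|_D=H|_D-(H\cdot D)\,y$. The claim follows from Proposition~\ref{prop:torsion}(a).
\end{proof}

\subsection{Abelian surfaces}
The preceding argument does not work on an abelian surface. There the curves in $|kL|$ through a given point form a family of dimension $g-3$, whereas $h=g-2$. We pass to the Kummer surface instead.

\medskip
\noindent\textbf{Set-up.} Let $X$ be an abelian surface with a symmetric ample line bundle $L$. Let $\sigma\colon\widetilde X\to X$ be the blow-up of the sixteen $2$-torsion points. Denote the exceptional curves by $\widetilde E_0,\dots,\widetilde E_{15}$, with $\widetilde E_0$ over the origin. Let $\varpi\colon\widetilde X\to S$ be the quotient by $[-1]$. Then $S$ is a K3 surface, and $\rho\colon S\to\overline S=X/\{\pm1\}$ contracts the $(-2)$-curves $E_i=\varpi(\widetilde E_i)$.

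The line bundle $2L\cong L+[-1]^*L$ descends to an ample line bundle $\overline H$ on $\overline S$. Put $H=\rho^*\overline H$, and let $N$ be the anti-invariant summand of $\varpi_*\OO_{\widetilde X}$. Then
\begin{equation}\label{eq:kummer}
\varpi^*H=2\sigma^*L,\qquad \varpi^*N=-\sum_i\widetilde E_i,\qquad \varpi^*E_i=2\widetilde E_i,\qquad N\cdot E_i=1.
\end{equation}

\begin{lemma}\label{lemma:kummer}
For $k\gg0$, the line bundle $\mathcal D=kH+N$ is very ample and $e(\mathcal D)=0$.
\end{lemma}

\begin{proof}
Analytically near $E_i$, the map $\rho$ is the resolution of $\CC^2/\{\pm1\}$ by the total space of $\OO_{\PP^1}(-2)$. This total space is a closed subvariety of $(\CC^2/\{\pm1\})\times\PP^1$, and $N$ is the pullback of $\OO_{\PP^1}(1)$. Thus $N$ is $\rho$-very ample, and $kH+N$ is very ample for $k\gg0$.

The bundle $\Omega_S|_{E_i}$ is an extension of $\OO_{\PP^1}(-2)$ by $\OO_{\PP^1}(2)$. For $j\geq0$, the restriction of $\Omega_S(N-jE_i)$ to $E_i$ is therefore an extension of line bundles of degrees $2j-1$ and $2j+3$. So its first cohomology vanishes. By the theorem on formal functions, $R^1\rho_*\Omega_S(N)=0$. The Leray spectral sequence and Serre vanishing now give
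\[
H^1(S,\Omega_S(\mathcal D))=H^1\big(\overline S,\rho_*\Omega_S(N)\otimes\OO_{\overline S}(k\overline H)\big)=0\qquad(k\gg0).
\]
By Serre duality, $H^1(S,T_S(-\mathcal D))=0$. Since $H^0(S,T_S)=0$, Lemma~\ref{lemma:variation} gives $e(\mathcal D)=0$.
\end{proof}

\begin{proposition}\label{prop:abelian}
For every $k\gg0$ there is a smooth curve $C\in|2kL|$ through the origin such that $L|_C\sim_\QQ(L\cdot C)\,[0]$.
\end{proposition}

\begin{proof}
Take $\mathcal D$ as in Lemma~\ref{lemma:kummer}. On the K3 surface $S$, formula (\ref{eq:RR}) gives $\dim U=g=h$. Put $M=H-(H\cdot\mathcal D)E_0$. Since $\mathcal D\cdot E_0=1$, we have $M\cdot\mathcal D=0$. As $\Alb(S)=0$, Proposition~\ref{prop:torsion}(a) gives a smooth curve $D\in|\mathcal D|$ such that $M|_D$ is torsion.

The curve $D$ meets each branch curve $E_i$ transversally at one point. So $\widetilde C=\varpi^{-1}(D)$ is smooth and connected. By (\ref{eq:kummer}), it has class $2k\sigma^*L-\sum_i\widetilde E_i$ and meets each $\widetilde E_i$ transversally at one point. Hence $\sigma$ maps $\widetilde C$ isomorphically onto a smooth curve $C\in|2kL|$ through the origin.

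We have $H\cdot\mathcal D=k(H^2)=2k(L^2)=L\cdot C$. Under the identification $\widetilde C\cong C$, this gives
\[
\varpi^*M|_{\widetilde C}=2\big(L|_C-(L\cdot C)[0]\big).
\]
The left side is the pullback of the torsion line bundle $M|_D$, which proves the claim.
\end{proof}

\subsection{Bielliptic surfaces}

\begin{proposition}\label{prop:bielliptic}
Let $X$ be a bielliptic surface and $L$ an ample line bundle. Then $X$ has a flag $X\supseteq C\supseteq\{p\}$ with $C$ smooth which satisfies (\ref{eq:good}).
\end{proposition}

\begin{proof}
By the Bagnera--de Franchis classification \cite[Chapter VI]{Bea96}, we can write $X=(A\times B)/G$ for elliptic curves $A,B$ and a finite subgroup $G=G_0\times G_1$ of $A$. The group $G$ acts on $A$ by translations and acts faithfully on $B$. On $B$, the factor $G_1$ acts by translations, and $G_0$ is a nontrivial cyclic group fixing the origin.

Let $G_0$ act on $X$ by $\gamma\cdot[a,b]=[a,\gamma b]=[a-\gamma,b]$. The quotient is
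\[
f\colon X\to Y=\big((A/G_0)\times(B/G_0)\big)/G_1.
\]
Since $G_1$ acts freely on $A/G_0$, the surface $Y$ is a $\PP^1$-bundle over $A/G=\Alb(Y)$. \'Etale locally, $f$ is the product of the identity with $B\to B/G_0$. So its branch curve is smooth and nonempty. The curve $A_0=\{[a,0]:a\in A\}$ is fixed pointwise by $G_0$.

Let $\tau_a$ denote the action of $a\in A$ on $X$ by translation in the first factor. The map $a\mapsto\tau_a^*L-L$ is a morphism $A\to\Pic^0(X)$ preserving the origin, hence a homomorphism. The group $G_0$ acts through torsion points of $A$, so $\gamma^*L\sim_\QQ L$ for all $\gamma\in G_0$. The norm $H$ of $L$ under $f$ therefore satisfies $f^*H\sim_\QQ|G_0|L$, and $H$ is ample. If $R$ is the ramification divisor, then $f^*K_Y\equiv-R$. Thus $K_Y\cdot H<0$.

The curve $f(A_0)$ maps onto $\Alb(Y)$. By Lemma~\ref{lemma:balanced}(a), there is $p\in A_0$ such that $y=f(p)$ is $H$-balanced. For $k\gg0$, a general member of $|kH|$ through $y$ is transversal to the branch curve. By the density in Proposition~\ref{prop:negative}, we can choose a smooth transversal member $D$ with $H|_D\sim_\QQ(H\cdot D)\,y$. Then $C=f^{-1}(D)$ is smooth. It is connected because it is ample, and $C\sim_\QQ k|G_0|L$. Since $f^{-1}(y)=\{p\}$, pulling back the relation on $D$ gives $L|_C\sim_\QQ(L\cdot C)\,p$.
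\end{proof}

\subsection{Proofs of Theorem~\ref{mainthm:abelian}, Theorem~\ref{mainthm:surfaces} and Corollary~\ref{cor:higher}}

\begin{proof}[Proof of Theorem~\ref{mainthm:abelian}]
(a) Let $C$ be the curve of Proposition~\ref{prop:abelian}. Lemma~\ref{lemma:flag} applies to $X\supseteq C\supseteq\{0\}$ with $c_1=2k$ and $c_2=1/(2k(L^2))$. So the flag valuation is Khovanskii-finite, and \cite{And13} gives the degeneration. The normalization of the limit is the toric surface of the triangle with vertices $(0,0)$, $(\frac1{2k},0)$ and $(0,2k(L^2))$. This surface is $\PP(1,1,4k^2(L^2))$.

(b) Every center is a torsion point, by Theorem~\ref{thm:center} and Lemma~\ref{lemma:balanced}(b). Conversely, translation by a torsion point $p$ preserves $L$ up to $\QQ$-linear equivalence. So the flag $X\supseteq C+p\supseteq\{p\}$ satisfies (\ref{eq:good}), and Lemma~\ref{lemma:flag} applies.
\end{proof}

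\begin{proof}[Proof of Theorem~\ref{mainthm:surfaces}]
Theorem~\ref{thm:center} gives (a)$\Rightarrow$(b) and shows that every center is $L$-balanced. The implication (b)$\Rightarrow$(c) is clear.

Suppose that $K_X\cdot L<0$. By Proposition~\ref{prop:negative} and Lemma~\ref{lemma:flag}, every $L$-balanced point is the center of a Khovanskii-finite valuation. This proves (c)$\Rightarrow$(a) and the statement on centers. If $q(X)\leq1$, then $X$ maps onto $\Alb(X)$, so (c) holds by Lemma~\ref{lemma:balanced}(a).

Suppose that $K_X\equiv0$. By Lemma~\ref{lemma:flag} it is enough to find a flag satisfying (\ref{eq:good}). For abelian and bielliptic surfaces this was done in Propositions~\ref{prop:abelian} and~\ref{prop:bielliptic}. Otherwise $X$ is a K3 or an Enriques surface, so $q(X)=0$, $\chi(\OO_X)\geq1$ and $H^0(X,T_X)=0$. For $\mathcal D=kL$ with $k\gg0$, formula (\ref{eq:RR}) and Lemma~\ref{lemma:variation} give $\dim U-e(\mathcal D)\geq g-1$. We conclude by Proposition~\ref{prop:torsion}(b) with $M=L$.
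\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Every center is $L$-balanced by Theorem~\ref{thm:center}. Conversely, let $p$ be $L$-balanced. General hyperplanes through $p$ cut out smooth irreducible subvarieties $X\supseteq Y_1\supseteq\cdots\supseteq Y_{n-2}=Y$. The Lefschetz hyperplane theorem gives $\Alb(Y)\cong\Alb(X)$, and $c_1(L|_Y)^2$ pushes forward to $c_1(L)^n$. So $p$ is $L|_Y$-balanced. By adjunction, $K_Y\cdot L|_Y=2g-2-d<0$. Proposition~\ref{prop:negative} now provides a curve $Y_{n-1}\subseteq Y$ through $p$ which completes a flag as in Lemma~\ref{lemma:flag}.
\end{proof}

\section{Examples}

We end with three examples. The first is an explicit instance of Theorem~\ref{mainthm:abelian}. The other two show how Khovanskii-finite valuations can fail to exist.

\begin{example}
Let $X$ be the Jacobian of a smooth curve $C$ of genus two, embedded so that a Weierstrass point maps to the origin. Let $L=\OO_X(C)$. Then $L|_C=K_C\sim2[0]$. So $X\supseteq C\supseteq\{0\}$ satisfies (\ref{eq:good}), and $X$ degenerates to a toric surface with normalization $\PP(1,1,2)$. Here $C/\{\pm1\}$ is rational, so the torsion condition on the quotient is automatic.
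\end{example}

\begin{example}\label{ex:ruled}
Suppose that $K_X\cdot L<0$ and $q=q(X)\geq2$. Then $X$ has a ruling $\pi\colon X\to B$ over a curve of genus $q$, and $\Alb(X)=\Pic^0(B)$. Let $F$ be a fiber and let $M\in\Pic^0(B)$. By Theorem~\ref{mainthm:surfaces}, the pair $(X,L+\pi^*M)$ admits a Khovanskii-finite valuation if and only if
\[
\pi_*c_1(L)^2+2(L\cdot F)M\sim_\QQ(L^2)\,b\quad\text{for some }b\in B.
\]
The set of such $M$ is a dense countable union of curves in the $q$-dimensional variety $\Pic^0(B)$.

For instance, let $V$ be an ample vector bundle of rank two on $B$ with $\deg V>2q-2$. The scroll $(\PP(V),\OO(1))$ admits a Khovanskii-finite valuation if and only if $\det V\sim_\QQ(\deg V)\,b$ for some $b\in B$. The answer depends only on the determinant, whether $V$ is split or stable.
\end{example}

\begin{example}\label{ex:blowup}
Let $A$ be an abelian surface, let $L_0$ be twice a symmetric very ample line bundle, and put $d=(L_0^2)$. Let $\sigma\colon X\to A$ be the blow-up of a point $x$, with exceptional curve $E$. The line bundle $L=\sigma^*L_0-E$ is ample and $K_X\cdot L=1$. By Lemma~\ref{lemma:balanced}(a), the surface $X$ has $L$-balanced points. We claim that for very general $x$ it has no Khovanskii-finite valuation.

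By Theorems~\ref{mainthm:abelian} and~\ref{thm:center}, we have $c_1(L_0)^2=d[0]$ in $\CH_0(A)_\QQ$. So a Khovanskii-finite valuation of $(X,L)$ with center over $y\in A$ would give
\[
[x]+(d-1)[y]=d[0]\quad\text{in }\CH_0(A)_\QQ.
\]
The pairs $(x,y)$ satisfying this relation form a countable union of closed subvarieties of $A\times A$. Suppose that one of them, $W$, dominates the first factor. The Albanese map shows that $x+(d-1)y$ is torsion on $W$. Hence $W=\{x=\tau-(d-1)y\}$ for some torsion point $\tau$. Let $\omega$ be a nonzero holomorphic $2$-form on $A$. By Mumford's theorem \cite{Mum68}, the form $\mathrm{pr}_1^*\omega+(d-1)\mathrm{pr}_2^*\omega$ vanishes on $W$. But its restriction to $W$ is $\big((d-1)^2+(d-1)\big)\mathrm{pr}_2^*\omega$, which is nonzero. This contradiction proves the claim.
\end{example}

\end{document}
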